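\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\d}{{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Generic length functions and the Moss graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jarnevic, Osin, and Oyakawa proved that a generic length function on a countable mixed identity free group $G$ is a word length whose Cayley graph is the universal graph of Moss. We give a short, self-contained proof of their theorem. The required distances are first realized in $G\ast\ZZ$, by letting the new generator act as a translation on a space of functions, and are then pushed down to $G$ along a retraction. The second step also shows, in a few lines, that the conjugacy action of $G$ on its space of length functions is topologically transitive.
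\end{abstract}

\section{Introduction}

A countable group usually carries many left-invariant metrics, and one can ask what a typical one looks like. We consider metrics with values in $\NN_0=\{0,1,2,\ldots\}$ and record each of them by the distances to the identity.

\begin{defn}
A map $\ell\colon G\to\NN_0$ on a group $G$ is a \emph{pseudo-length function} if
$$
\ell(1)=0,\qquad \ell(g^{-1})=\ell(g),\qquad \ell(gh)\le \ell(g)+\ell(h)
$$
for all $g,h\in G$. It is a \emph{length function} if, moreover, it vanishes only at $1$. In that case $\d_\ell(a,b)=\ell(a^{-1}b)$ is a left-invariant metric, and the \emph{Cayley graph} of $\ell$ is the graph on $G$ whose edges join the points at distance $1$. We call $\ell$ a \emph{word length} if $\d_\ell$ is the word metric of some generating set of $G$.
\end{defn}

Let $L(G)$ be the set of length functions on $G$, topologized by pointwise convergence. For countable $G$, it is a closed subset of $\NN_0^G$ and hence a Polish space. A property is \emph{generic} if the length functions having it form a comeager set. We work with the following class of groups.

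\begin{defn}
For $g\in G$, let $\pi_g\colon G\ast\la x\ra\to G$ be the homomorphism that fixes $G$ pointwise and maps the generator $x$ of the infinite cyclic factor to $g$. The group $G$ is \emph{mixed identity free} (\emph{MIF}) if for every non-trivial $w\in G\ast\la x\ra$ there is $g\in G$ with $\pi_g(w)\ne 1$.
\end{defn}

Moss \cite{M} showed that, up to isomorphism, exactly one countable connected graph $U$ has the following two properties with respect to its path metric: every finite connected graph embeds in $U$ isometrically, and every isometry between finite sets of vertices of $U$ is the restriction of an automorphism. Our purpose is to give a simpler proof of the main result of Jarnevic, Osin, and Oyakawa.

\begin{thm}[{\cite[Theorem 1.5]{JOO}}]\label{main1}
Let $G$ be a countable MIF group. The word lengths whose Cayley graph is isomorphic to $U$ form a comeager subset of $L(G)$.
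\end{thm}

The difficulty is to modify a length function, keeping finitely many of its values, so that some element of $G$ acquires prescribed distances to finitely many given points. In \cite[Lemma 3.2]{JOO}, this is done by assigning weights to elements of $G$ and proving that no product of weighted elements creates a shortcut. This requires a case analysis of minimal geodesic decompositions and of the cancellations they produce in $G\ast\la x\ra$. A similar analysis appears in Doucha's work \cite{D2} on abelian groups, which extends the result of Cameron and Vershik \cite{CV} for $\ZZ$.

Our proof needs no such analysis. Any metric space embeds in a space of functions with the supremum metric, and translations act transitively on the latter. We can therefore let $x$ act as a translation that moves the base point to a point at the prescribed distances. The displacement of the base point is a pseudo-length function on $G\ast\la x\ra$ with the required values (Lemma \ref{Lem:real}). Because it comes from an isometric action, there are no shortcuts to exclude. Finitely many values of any such function can then be transferred to $G$ (Lemma \ref{Lem:transfer}).

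The transfer lemma also replaces the other main combinatorial argument of \cite{JOO}, from which the model-theoretic results of that paper are deduced.

\begin{thm}[{\cite[Theorem 1.10]{JOO}}]\label{main2}
Let $G$ be a countable MIF group. The action of $G$ on $L(G)$ given by $(g\circ\ell)(h)=\ell(g^{-1}hg)$ is topologically transitive.
\end{thm}

Several ingredients are borrowed. The outer scheme of the proof, which combines Baire category, an extension property, and a result of Hull and Osin \cite{HO}, is that of \cite{JOO}. The embedding by distance functions is Kuratowski's \cite{Kur}, and the formula extending a prescription of distances is Kat\v etov's \cite{Kat}. Group actions on spaces of such functions were exploited by Uspenskij \cite{Usp}. An abelian counterpart of Lemma \ref{Lem:real}, with $G\oplus\ZZ$ in place of the free product, is \cite[Proposition 2.1]{D1}. Passing a metric to a quotient that is injective on a large ball is a familiar device for residually finite groups; compare \cite{PU, D3}. What we add is the use of a translation, together with the separation of the metric part of the problem from the algebraic one.

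Section \ref{Sec:Prelim} contains two standard facts, with proofs included for completeness. We prove Theorem \ref{main1} in Section \ref{Sec:CG} and Theorem \ref{main2} in Section \ref{Sec:TT}.

\section{Preliminaries}\label{Sec:Prelim}

\paragraph{2.1. Mixed identities.}
The MIF assumption is used only through the following form of \cite[Proposition 5.3]{HO}.

\begin{lem}[Hull--Osin]\label{Lem:HO}
If $G$ is MIF and $B\subseteq G\ast\la x\ra$ is finite, then $\pi_g$ is injective on $B$ for some $g\in G$.
\end{lem}

\begin{proof}
The trivial group is not MIF, so we can fix $c\in G\setminus\{1\}$. Let $N_1$, $N_2$ be non-trivial normal subgroups of $G\ast\la x\ra$ and let $1\ne u_i\in N_i$. After conjugation by a large power of $x$, the normal form of each $u_i$ begins and ends with a non-trivial power of $x$. Then the commutator $u_1^{-1}(c^{-1}u_2^{-1}c)u_1(c^{-1}u_2c)\in N_1\cap N_2$ is reduced as written, so $N_1\cap N_2\ne\{1\}$.

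By induction, some $w\ne 1$ lies in the normal closure of each of the elements $s^{-1}t$, where $s,t\in B$ are distinct. If $\pi_g(w)\ne 1$, then $\ker\pi_g$ contains none of these elements.
\end{proof}

\paragraph{2.2. The extension property.}
Let $\ell\in L(G)$ and let $A\subseteq G$ be finite and non-empty. A map $f\colon A\to\NN_0$ is a \emph{Kat\v etov function} for $\ell$ if
\begin{equation}\label{Eq:Kat}
|f(a)-f(b)|\le \d_\ell(a,b)\le f(a)+f(b)\qquad \forall\, a,b\in A.
\end{equation}
An element $g\in G$ \emph{realizes} $f$ if $\d_\ell(g,a)=f(a)$ for all $a\in A$. We say that $\ell$ has the \emph{extension property} if all Kat\v etov functions for $\ell$ are realized.

\begin{lem}\label{Lem:EP}
If $G$ is countable and $\ell\in L(G)$ has the extension property, then $\ell$ is a word length and its Cayley graph is isomorphic to $U$.
\end{lem}

\begin{proof}
For $h\ne 1$, the map $1\mapsto \ell(h)-1$, $h\mapsto 1$ satisfies (\ref{Eq:Kat}). Hence there is $g\in G$ with $\ell(g)=\ell(h)-1$ and $\ell(g^{-1}h)=1$. By induction, $h$ is a product of $\ell(h)$ elements of length $1$, and by the triangle inequality fewer do not suffice. Thus $\ell$ is a word length, and its Cayley graph is connected with path metric $\d_\ell$.

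Let $Y$ be a metric space with integer distances and let $\iota$ be an isometric embedding of a non-empty finite subset of $Y$ in $(G,\d_\ell)$. For any $y\in Y$, the map $\iota(z)\mapsto \d_Y(y,z)$ satisfies (\ref{Eq:Kat}), so $\iota$ extends isometrically to $y$. Adding one vertex at a time, we embed any finite connected graph. Taking $Y=G$ and going back and forth, we extend any isometry between finite subsets of $G$ to a bijective isometry of $G$, which is an automorphism of the Cayley graph. These two properties characterize $U$.
\end{proof}

\section{Generic Cayley graphs}\label{Sec:CG}

\paragraph{3.1. Realizing distances in the free product.}
In this step, $G$ is an arbitrary group.

\begin{lem}\label{Lem:real}
Let $f\colon A\to\NN_0$ be a Kat\v etov function for $\ell\in L(G)$. Then $\ell$ extends to a pseudo-length function $\lambda$ on $G\ast\la x\ra$ such that $\lambda(x^{-1}a)=f(a)$ for all $a\in A$.
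\end{lem}

\begin{proof}
We write $\d=\d_\ell$ and denote the supremum norm by $\|\cdot\|$. Define functions $\delta_a$ (for $a\in G$) and $\varphi$ on $G$ by
$$
\delta_a(u)=\d(a,u),\qquad \varphi(u)=\min_{b\in A}\big(f(b)+\d(b,u)\big).
$$
Then
\begin{equation}\label{Eq:norms}
\|\delta_a-\delta_1\|=\ell(a)\quad \forall\, a\in G,\qquad\quad \|\delta_a-\varphi\|=f(a)\quad\forall\, a\in A.
\end{equation}
The first equality follows from the triangle inequality, the supremum being attained at $u=a$. For the second, let $a\in A$ and $u\in G$. We have $\varphi(u)\le f(a)+\delta_a(u)$ by definition. By the right inequality in (\ref{Eq:Kat}), $\delta_a(u)\le f(a)+f(b)+\d(b,u)$ for all $b\in A$, that is, $\delta_a(u)\le f(a)+\varphi(u)$. Finally, the left inequality in (\ref{Eq:Kat}) gives $\varphi(a)=f(a)$, while $\delta_a(a)=0$.

Let $E$ be the set of functions $\psi\colon G\to\ZZ$ with $\|\psi-\delta_1\|<\infty$, equipped with the supremum metric. By (\ref{Eq:norms}), $E$ contains $\varphi$ and all $\delta_a$. Put
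$$
(a\psi)(u)=\psi(a^{-1}u)\quad (a\in G),\qquad\quad x\psi=\psi+\varphi-\delta_1 .
$$
Since $a\delta_1=\delta_a\in E$, the first formula defines an isometric action of $G$ on $E$. The second defines a bijective isometry of $E$ with $x\delta_1=\varphi$. Together they give an isometric action of $G\ast\la x\ra$ on $E$, so $\lambda(w)=\|w\delta_1-\delta_1\|$ is a pseudo-length function. By (\ref{Eq:norms}), $\lambda$ extends $\ell$, and for $a\in A$ we have
\[
\lambda(x^{-1}a)=\|a\delta_1-x\delta_1\|=\|\delta_a-\varphi\|=f(a).\qedhere
\]
\end{proof}

\paragraph{3.2. Transferring lengths to $G$.}
We now return from the free product to the group itself.

\begin{lem}\label{Lem:transfer}
Let $G$ be MIF, let $S\subseteq G\ast\la x\ra$ be finite, and let $\lambda$ be a pseudo-length function on $\la S\ra$ that is positive on $S\setminus\{1\}$. Then there exist $g\in G$ and $k\in L(G)$ such that $k(\pi_g(s))=\lambda(s)$ for all $s\in S$.
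\end{lem}

\begin{proof}
Let $\mu$ be the maximum of $\lambda$ and the word length on $\la S\ra$ with respect to $S$. Then $\mu$ is a length function with finite balls, and $\mu=\lambda$ on $S$. Choose an integer $M\ge 1$ such that the ball $B=\{w\in\la S\ra\mid \mu(w)\le M\}$ contains $S$. By Lemma \ref{Lem:HO}, some $\pi_g$ is injective on $B$. For $h\in G$, set
$$
k(h)=\min\big(\{M\}\cup\{\mu(w)\mid w\in\la S\ra,\ \pi_g(w)=h\}\big).
$$
Clearly, $k(h^{-1})=k(h)$, and $k(h)=0$ exactly when $h=1$. The inequality $k(h_1h_2)\le k(h_1)+k(h_2)$ is trivial if one of the summands equals $M$; otherwise it follows by multiplying shortest preimages of $h_1$ and $h_2$. Thus $k\in L(G)$. Each $s\in S$ is the only preimage of $\pi_g(s)$ in $B$, so $k(\pi_g(s))=\mu(s)=\lambda(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
For a non-empty finite set $A\subseteq G$ and a map $f\colon A\to\NN_0$, let $Z(f)$ be the set of all $\ell\in L(G)$ for which $f$ is a Kat\v etov function that is not realized. There are countably many such maps $f$. By Lemma \ref{Lem:EP}, it suffices to show that each $Z(f)$ is nowhere dense.

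The set $Z(f)$ is closed, since it is defined by a conjunction of conditions each involving finitely many values of $\ell$. Let $\ell\in Z(f)$ and let $F\subseteq G$ be finite. The map $f$ is positive, for if $f(a)=0$, then $a$ realizes $f$ by (\ref{Eq:Kat}). Hence Lemma \ref{Lem:transfer} applies to $S=F\cup x^{-1}A$ and the restriction to $\la S\ra$ of the function $\lambda$ from Lemma \ref{Lem:real}. We obtain $g\in G$ and $k\in L(G)$ such that
$$
k|_F=\ell|_F\qquad\text{and}\qquad k(g^{-1}a)=f(a)\quad\forall\, a\in A.
$$
The second condition shows that $k\notin Z(f)$. As $F$ was arbitrary, $\ell$ is not an interior point of $Z(f)$.
\end{proof}

\section{The conjugacy action}\label{Sec:TT}

Topological transitivity means that any two non-empty open subsets of $L(G)$ meet a common orbit. To verify it, we apply Lemma \ref{Lem:transfer} to a different pseudo-length function.

\begin{proof}[Proof of Theorem \ref{main2}]
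Let $\ell_0,\ell_1\in L(G)$ and let $F\subseteq G$ be finite. By the normal form theorem, the subgroup $K\le G\ast\la x\ra$ generated by $G$ and $x^{-1}Gx$ is their free product. So there is a homomorphism $(p_0,p_1)\colon K\to G\times G$ sending $h$ to $(h,1)$ and $x^{-1}hx$ to $(1,h)$ for all $h\in G$. Apply Lemma \ref{Lem:transfer} to $S=F\cup x^{-1}Fx$ and $\lambda(w)=\ell_0(p_0(w))+\ell_1(p_1(w))$. This gives $g\in G$ and $k\in L(G)$ such that $k(h)=\ell_0(h)$ and $k(g^{-1}hg)=\ell_1(h)$ for all $h\in F$. In other words, $k$ agrees with $\ell_0$ on $F$, and $g\circ k$ agrees with $\ell_1$ on $F$.
\end{proof}

\end{document}
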